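\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\tomega}{\tilde\omega}
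\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\I}{{\textstyle\int}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cch}{c}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Frobenius algebras and the symplectic character of the Torelli group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Key words and phrases: Torelli group, symplectic
representations, Frobenius algebras, invariant theory.}}

\begin{abstract}
Garoufalidis and Getzler gave a formula for the stable symplectic character
of the quadratic algebra $\A=\bigwedge\la1^3\ra/(\la2^2\ra)$, which governs
the lower central series of the Torelli group. We give a short algebraic
proof. The relation $\la2^2\ra$ is exactly the condition for a traceless
cubic form to extend to a commutative Frobenius algebra, and the
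multiplicities of $\A$ count products of integrals in that algebra. The
universal such algebra is the pointed analogue $\A^1$ of $\A$. This yields the
character of $\A^1$, with a factor $(1-t^2)^{-1}$ that is missing from the
original formula. The consequences for the twisted cohomology of the mapping
class group and for the Torelli Lie algebra follow.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g\ge6$, with mapping
class group $\Gamma_g$, and let $\HH=H^1(\Sigma_g,\C)$. The Torelli group
$\mathrm T_g$ is defined by the exact sequence
\[
1\longrightarrow \mathrm T_g\longrightarrow\Gamma_g\longrightarrow
\Sp(2g,\Z)\longrightarrow1 .
\]
Garoufalidis and Getzler \cite{GG} studied two problems for large $g$:
\begin{itemize}
\item[(P1)] to decompose the lower central quotients of $\mathrm T_g$ into
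irreducible representations $\la\lambda\ra$ of $\Sp(\HH)$;
\item[(P2)] to determine the cohomology of $\Gamma_g$ with coefficients in
these representations.
\end{itemize}
Both lead to one quadratic algebra $\A$, and the main theorem of \cite{GG} is
a formula for its character. Our purpose is to give a simple proof of that
theorem.

The argument in \cite{GG} describes the invariants of $\A$ as trivalent graphs
modulo loops and the IH move, quoting Garoufalidis--Nakamura \cite{GN}, and
then brings each graph to a normal form. The actual relation is the IH move
plus correction terms that depend on $g$; see the corrigendum to \cite{GN} and
Akazawa \cite{Ak}. Randal-Williams \cite{RW} completed the computation of the
invariants, using a second calculus of labelled graphs.
Kupers and Randal-Williams \cite[\S\S6, 8.1]{KRW1}, \cite[\S3]{KRW2} reach the
character by another route, through the stable twisted cohomology of mapping
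class groups.

The proof below needs no moves on graphs and no topology. We show that $\A$ is
the ring of coefficients of a universal commutative Frobenius algebra $\F$, of
the same rank as $H^\bullet(\Sigma_g)$. Associativity of $\F$ takes the place
of the graph calculus and gives a spanning set of invariants at once. These
are independent because, in the orthogonal analogue of the problem, they
evaluate to products of power sums. The pointed case needs no second
computation, since its algebra is $\F$ itself. The only results quoted in this
proof are classical facts about the representations of the symplectic and
orthogonal groups.

\subsection{The Torelli Lie algebra and its quadratic dual}
\label{sub.hain}

Put $U=\la1^3\ra$, so that $\Wedge^3\HH=U\oplus\HH$. The representation
$\la2^2\ra$ occurs once in $\Wedge^2U$, and we set
\begin{equation}\label{eq.A}
\A=\Wedge U/(\la2^2\ra),\qquad
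\A^1=\Wedge(U\oplus\HH)/(\la2^2\ra+\la1^2\ra).
\end{equation}
There are three copies of $\la1^2\ra$ in $\Wedge^2(U\oplus\HH)$. The one meant
in \eqref{eq.A} is a diagonal copy, written out in Section \ref{sub.rel}.

Let $\ft$ be the graded Lie algebra of the lower central series of
$\mathrm T_g$, tensored with $\C$. Let $\fu$ be the Lie algebra generated by
$U$ whose relations are the complement of $\la2^2\ra$ in $\Wedge^2U$. Hain
\cite{Hain} proved that $\ft$ is a central extension of $\fu$ by a trivial
representation of dimension one in degree $2$. The enveloping algebra of $\fu$
has quadratic dual $\A$.

\subsection{The twisted cohomology of the mapping class group}

Let $\Gamma_g^1$ be the mapping class group with one marked point. Morita
\cite{Mo1,Mo2} extended the Johnson homomorphisms to classes in
$H^1(\Gamma_g,U)$ and $H^1(\Gamma_g^1,U\oplus\HH)$, with all components
nonzero. For a representation $T$ of $\Sp(\HH)$, their cup powers define maps
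\[
\mu:(\Wedge U\ot T)^{\Sp}\to H^\bullet(\Gamma_g,T),\qquad
\mu^1:(\Wedge(U\oplus\HH)\ot T)^{\Sp}\to H^\bullet(\Gamma^1_g,T).
\]
We allow ourselves to rescale each component of Morita's classes. The stable
size of the targets is known from Looijenga \cite{Loo} and Madsen--Weiss
\cite{MW}.

\subsection{Statement of the results}

Characters take values in the ring $\Lambda$ of symmetric functions (see
Section \ref{sub.schur}), and $\cch_t(\A)=\sum_d(-t)^d[\A_d]$. Let $\tomega$ be
the ring involution $p_n\mapsto-p_n$, and put
\begin{align*}
\DD'&=\sum_{n\ge1}\Bigl(\frac n2\frac{\partial^2}{\partial p_n^2}
+\frac{\partial}{\partial p_{2n}}\Bigr),\\
\ch_t(\CV)&=-th_1+\sum_{\substack{k,n\ge0\\ 2k-2+n>0}}t^{2k-2+n}h_n
=\frac1{t^2}\Bigl(\frac{\Exp(th_1)}{1-t^2}-1-t^2-(t+t^3)h_1-t^2h_2\Bigr).
\end{align*}

\begin{theorem}\label{thm.A}
In every degree $d\le g/3$,
\begin{align*}
\cch_t(\A)&=\tomega\exp(-\DD')\Exp\bigl(\ch_t(\CV)\bigr),\\
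\cch_t(\A^1)&=\tomega\exp(-\DD')\Exp\bigl(t^2+th_1+\ch_t(\CV)\bigr).
\end{align*}
\end{theorem}

\begin{theorem}\label{thm.mu}
For fixed $d,n$ and large $g$, the maps $\mu$ and $\mu^1$ induce isomorphisms
\[
(\A_d\ot\HH^{\ot n})^{\Sp}\cong H^d(\Gamma_g,\HH^{\ot n}),\qquad
(\A^1_d\ot\HH^{\ot n})^{\Sp}\cong H^d(\Gamma^1_g,\HH^{\ot n}).
\]
They respect products, and carry the map $\A\to\A^1$ to pullback along
$\Gamma_g^1\to\Gamma_g$.
\end{theorem}

\begin{theorem}\label{thm.t}
In the range of degrees in which $\A$ is Koszul,
\[
\sum_{d\ge1}t^d[\ft_d]=t^2-\Log\cch_t(\A).
\]
\end{theorem}

Koszulity in a range growing with $g$ was a conjecture in \cite{GG}. It has
since been proved by Kupers--Randal-Williams \cite{KRW2} and
Felder--Naef--Willwacher \cite{FNW}.

\begin{remark}\label{rem.diff}
These are Theorems 1.1--1.3 of \cite{GG}, with one correction. The formula
printed there for $\A^1$ lacks the term $t^2$, and without this term it is
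false in degree $2$; see Section \ref{sec.compute}. The other differences are
notational. We drop the constant term of $\ch_t(\CV)$, as is done implicitly in
\cite{GG}. We write out the invariants in the source of $\mu$. In Theorem
\ref{thm.t} the series on the left is unsigned and $\cch_t(\A)$ is signed.
\end{remark}

\subsection{Acknowledgment of sources}

Several ideas are borrowed. The classes $\kappa_{k,S}$ and their contraction
rules are algebraic versions of the twisted Miller--Morita--Mumford classes of
Kawazumi--Morita \cite{KM}, in the normalization of \cite{RW}, which is the
closest earlier work. Reading multiplicities from traceless tensors follows
\cite{Loo,GG,KRW1}. For orthogonal groups, the relation of $\A$ is Fox's
\emph{conformal associativity} \cite{Fox}, and it also occurs in the work of
Kress--Sch\"obel--Vollmer \cite{KSV}. The use of the Jacobi identity in Lemma
\ref{lem.frob} imitates the classical proof that a metric with zero Weyl
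tensor has zero Cotton tensor in dimension at least four. Treating the
dimension as a parameter goes back to Brauer and Deligne \cite{De}. The
contribution of this paper is the identification of $\A$ and $\A^1$ in Section
\ref{sec.frob}, and the proof that results from it.

\section{Symmetric functions and invariant tensors}

\subsection{Symplectic Schur functions}\label{sub.schur}

We use the notation $h_n$, $p_n$, $s_\lambda$ of \cite{Mac}. The plethystic
exponential is $\Exp(f)=\exp\sum_{n\ge1}(p_n\circ f)/n$, where
$p_n\circ t=t^n$, and $\Log$ is its inverse. We have
$\tomega s_{\lambda'}=(-1)^{|\lambda|}s_\lambda$, where $\lambda'$ is the
transposed partition.

The character $s_{\la\lambda\ra}\in\Lambda$ of $\la\lambda\ra$ is given by
Littlewood's formula (see \cite{KT}): it is obtained from $s_\lambda$ by the
adjoint of multiplication by $\Exp(-s_{(1,1)})$. In terms of power sums this
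operator is $\tomega\exp(-\DD')\tomega$. Hence
\begin{equation}\label{eq.lit}
(-1)^{|\lambda|}s_{\la\lambda\ra}=\tomega\exp(-\DD')s_{\lambda'} .
\end{equation}

\subsection{The sign rule}

In Sections \ref{sec.frob} and \ref{sec.char} the space $\HH$ may be of two
kinds.
\begin{itemize}
\item In the \emph{odd case} it is the symplectic space above, regarded as a
purely odd super vector space. We put $G=\Sp(\HH)$ and $\delta=-2g$.
\item In the \emph{even case}, which is auxiliary, it is a complex vector space
of dimension $\delta\ge3$ with a nondegenerate symmetric form. We put
$G=\mathrm O(\HH)$.
\end{itemize}
The words symmetric, commutative and self-adjoint, and the action of the
symmetric group $\Sym_n$ on $\HH^{\ot n}$, are understood with the Koszul sign
rule. So the form $\la\,,\ra$ is symmetric in both cases, and
$P=S(S^3\HH)$ is $\Wedge(\Wedge^3\HH)$ in the odd case. The inverse form is a
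symmetric tensor $\sum a_i\ot a^i$, with
\[
\sum\la x,a_i\ra a^i=x,\qquad\sum\la a_i,a^i\ra=\delta .
\]
To \emph{contract} two arguments of a multilinear expression is to insert this
tensor. We write formulas without signs. They hold literally in the odd case
when $x,y,z,w$ denote even elements of $\HH$ with coefficients in an auxiliary
Grassmann algebra. We put $\chi=\delta+2$.

\subsection{Invariant tensors}

We use complete reducibility and two theorems of Weyl \cite{Weyl}.
\begin{itemize}
\item[(W1)] Placing the inverse form on each pair of a perfect matching of $m$
points gives an element of $(\HH^{\ot m})^G$. These elements span, and they are
independent if $\dim\HH\ge m$. The group $\Sym_m$ permutes them without signs.
\item[(W2)] In the odd case, for $n\le g$, the common kernel
$\HH^{[n]}\subset\HH^{\ot n}$ of the pairings of two factors is
$\bigoplus_{|\lambda|=n}\la\lambda\ra\ot V_{\lambda'}$. Here $V_{\lambda'}$ is
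the $\Sym_n$-module with characteristic $s_{\lambda'}$; the transpose comes
from the sign rule.
\end{itemize}

\section{Frobenius algebras and the algebras $\A$ and $\A^1$}
\label{sec.frob}

\subsection{The relations}\label{sub.rel}

Let $c$ be a cubic form, that is, a symmetric trilinear form on $\HH$ with
values in a commutative $\C$-algebra $R$. The universal one has values in $P$.
Define $x*y\in R\ot\HH$ by $\la x*y,z\ra=c(x,y,z)$, and call $c$
\emph{traceless} if $\sum a_i*a^i=0$. For a symmetric bilinear form $b$, put
\[
Q(x,y,z,w)=\la x*y,z*w\ra,\qquad
\hat b(x,y,z,w)=b(x,y)\la z,w\ra+\la x,y\ra b(z,w).
\]
We write $\equiv$ for equality modulo totally symmetric $4$-linear forms.

Suppose that $c$ is traceless and that
\begin{equation}\label{eq.weyl}
Q+\hat b\equiv0 .
\end{equation}
Contracting the first two arguments then gives the same result as contracting
the first and third. Thus $\delta b+(\tr b)\la\,,\ra=r+2b$, where
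$r(x,y)=\sum Q(a_i,x,a^i,y)$. This forces
\begin{equation}\label{eq.b}
b=\frac1{\delta-2}\Bigl(r-\frac{\tr r}{2(\delta-1)}\la\,,\ra\Bigr).
\end{equation}
Let $\A$ be the quotient of $P$ by the equations saying that $c$ is traceless
and that \eqref{eq.weyl} holds, with $b$ given by \eqref{eq.b}.

In the odd case this agrees with \eqref{eq.A}. Indeed, the class of $Q$ has
values in
\[
S^2(S^2\HH)/S^4\HH=\la2^2\ra\oplus\la1^2\ra\oplus\la0\ra ,
\]
and the last two summands consist of the classes $\hat b$. So \eqref{eq.weyl}
says that the $\la2^2\ra$-component of $Q$ vanishes. This component is not zero
in $\Wedge U$. To see this, evaluate it at $(x,y,x,y)$, where $x,y\in\HH$ span
an isotropic plane. The forms $\hat b$ and the elements of $S^4\HH$ vanish
there. The value of $Q$ is, up to sign, the image of the inverse symplectic
form under the map $\HH\to U$, $z\mapsto x\wedge y\wedge z$, which is nonzero
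because the kernel of this map is a plane.

The algebra $\A^1$ is the quotient of $P$ by the $\la2^2\ra$- and
$\la1^2\ra$-components of $Q$, with no condition on the trace. Section
\ref{sec.mu} confirms that this $\la1^2\ra$ is the one determined by Morita's
classes, as in \cite{GG}.

\subsection{The universal Frobenius algebra}

Let $V=\C1\oplus\HH\oplus\C v$, with $1$ and $v$ even. Extend the form of
$\HH$ by making $1,v$ orthogonal to $\HH$, with $\la1,1\ra=\la v,v\ra=0$ and
$\la1,v\ra=1$. Write $\I f=\la1,f\ra$. A \emph{Frobenius structure} over $R$ is
a commutative associative $R$-bilinear product on $R\ot V$, with unit $1$, such
that $\la f,h\ra=\I fh$. Its cubic form is $c(x,y,z)=\I xyz$, for
$x,y,z\in\HH$.

\begin{lemma}\label{lem.frob}
A traceless cubic form comes from a Frobenius structure if and only if it
satisfies \eqref{eq.weyl}. The structure is then unique.
\end{lemma}

\begin{proof}
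In a Frobenius structure, multiplication by $x\in\HH$ is the operator
\begin{equation}\label{eq.L}
L_x1=x,\qquad L_xy=b(x,y)1+x*y+\la x,y\ra v,\qquad L_xv=p(x)1+Bx,
\end{equation}
where $b(x,y)=\la Bx,y\ra=\I xyv$ and $p(x)=\I xv^2$. Conversely, take a
traceless $c$, any symmetric $b=\la B\,\cdot,\cdot\ra$ and any linear form $p$,
and define self-adjoint operators $L_x$ by \eqref{eq.L}. We determine when they
commute.

The commutator $K_{xy}=[L_x,L_y]$ is skew-adjoint and kills $1$. Since
\[
\la L_xL_yz,w\ra=\la L_yz,L_xw\ra=(Q+\hat b)(y,z,x,w),
\]
the entries $\la K_{xy}z,w\ra$ all vanish exactly when \eqref{eq.weyl} holds.
Assume this, which determines $b$. By skew-adjointness, $\xi(x,y)=K_{xy}v$ lies
in $R\ot\HH$, and $K_{xy}z=-\la\xi(x,y),z\ra1$. From \eqref{eq.L},
\[
\xi(x,y)=p(y)x-p(x)y+x*By-y*Bx .
\]
Therefore $\sum\la\xi(a_i,y),a^i\ra=(\delta-1)p(y)-\sum c(y,Ba_i,a^i)$. There is
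exactly one $p$ for which this vanishes, and we choose it. Now apply the Jacobi
identity $\sum_{\rm cyc}[L_z,K_{xy}]=0$ to $w$ and take the component in $\HH$:
\[
\sum_{{\rm cyc}(x,y,z)}\Bigl(\la\xi(x,y),w\ra z+\la z,w\ra\xi(x,y)\Bigr)=0 .
\]
Contract $z$ with $w$. By the choice of $p$, the three cyclic terms give
$(\delta+1)\xi(x,y)$, $\xi(y,x)$ and $\xi(y,x)$. Hence $(\delta-1)\xi=0$ and
$K_{xy}=0$. So the $L_x$ commute for exactly one pair $(b,p)$ if
\eqref{eq.weyl} can be solved, and for none otherwise.

When they commute, they generate a commutative $R$-algebra $C$ of self-adjoint
operators. The map $C\to R\ot V$, $T\mapsto T1$, is onto, because $L_x1=x$ and
$\sum L_{a_i}L_{a^i}1=(\tr b)1+\delta v$. It is injective, because $T1=0$
implies $T(T'1)=T'T1=0$ for all $T'\in C$. Transporting the product of $C$
gives a Frobenius structure, the only one in which $x$ acts by $L_x$.
\end{proof}

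Let $\F=\A\ot V$ be the Frobenius structure of the universal cubic form over
$\A$. By the lemma, every Frobenius structure with traceless cubic form is
$R\ot_\A\F$ for a unique homomorphism $\A\to R$. The product of $\F$ is
$G$-equivariant. It is graded when $1,\HH,v$ have degrees $0,1,2$, since $b$
and $p$ have degrees $2$ and $3$.

The \emph{Euler element} $e$ of a Frobenius algebra is the image of the inverse
form under multiplication. In $\F$ the inverse form is
$\Delta=\sum a_i\ot a^i+1\ot v+v\ot1$, so $e=\sum a_ia^i+2v=\chi v+\tr b$. Hence
\begin{equation}\label{eq.v}
v=\frac e\chi-\frac{\I e^2}{2\chi^2},
\end{equation}
and for $f,h\in\F$,
\begin{equation}\label{eq.contract}
\sum\bigl(\I fa_i\bigr)\bigl(\I a^ih\bigr)
=\I fh-\bigl(\I f\bigr)\bigl(\I vh\bigr)-\bigl(\I fv\bigr)\bigl(\I h\bigr),
\qquad\sum a_ia^i=e-2v .
\end{equation}

\begin{remark}\label{rem.recognize}
Let $E$ be a commutative $R$-algebra with a linear form $\I$ for which
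$\I fh$ is a perfect pairing. Suppose that $\I1=0$, that $\I e=\chi$, and that
$\{1,e\}^\perp$ is identified isometrically with $R\ot\HH$. Defining $v$ by
\eqref{eq.v} makes $E$ a Frobenius structure. Its cubic form is traceless,
because $\sum a_ia^i=e-2v$ is orthogonal to $\HH$. So $E=R\ot_\A\F$.
\end{remark}

\subsection{The pointed algebra}

\begin{lemma}\label{lem.A1}
There is an equivariant isomorphism of graded $\A$-algebras $\A^1\cong\F$.
\end{lemma}

\begin{proof}
The universal cubic form is uniquely
\[
c^1(x,y,z)=c(x,y,z)-\ell(x)\la y,z\ra-\ell(y)\la x,z\ra-\ell(z)\la x,y\ra ,
\]
with $c$ traceless and $\ell$ linear. The coefficients of $c$ and $\ell$ freely
generate $P$. Expand the form $Q^1$ of $c^1$, and discard the symmetrizations of
$\ell\ot c$ and $\ell\ot\ell\ot\la\,,\ra$. This gives
\[
Q^1\equiv Q+\hat\beta,\qquad
\beta(x,y)=\ell(x)\ell(y)-\ell(x*y)+\tfrac12\la\ell,\ell\ra\la x,y\ra .
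\]
So the first relation of $\A^1$ is that of $\A$, and the second says that
$\beta-b$ is a multiple of $\la\,,\ra$. In other words, $\A^1$ is generated over
$\A$ by the $\ell(x)$ and an element $u$ of degree $2$, subject to
\begin{equation}\label{eq.A1}
\ell(x)\ell(y)=b(x,y)+\ell(x*y)+\la x,y\ra u .
\end{equation}
By \eqref{eq.L}, $\ell(x)\mapsto x$ and $u\mapsto v$ define a homomorphism
$\A^1\to\F$. Since $\F$ is free on $1,\HH,v$, it suffices to show that the
$\A$-span $M$ of $1,\ell(\HH),u$ is all of $\A^1$. Reducing
$\ell(x)\ell(y)\ell(z)$ by \eqref{eq.A1} in two ways gives
\[
\la x,y\ra u\,\ell(z)-\la z,y\ra u\,\ell(x)\in M .
\]
Contracting $x$ with $y$ gives $(\delta-1)u\,\ell(z)\in M$. Thus $M$ is stable
under multiplication by the $\ell(z)$, which generate $\A^1$ over $\A$.
\end{proof}

\section{The $\mathfrak{sp}$-character of $\A$ and $\A^1$}
\label{sec.char}

For $k\ge0$, $S\subset\{1,\dots,n\}$ and $x_1,\dots,x_n\in\HH$, put
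\[
\kappa_{k,S}=\I e^k\textstyle\prod_{s\in S}x_s\ \in\ \A_{2k-2+|S|} .
\]
A \emph{monomial} is a product of these in which each $x_s$ occurs exactly
once; factors with $S=\emptyset$ are allowed. It is an equivariant map
$\HH^{\ot n}\to\A$. Call it \emph{admissible} if no factor has both $k\le1$ and
$|S|\le1$. The excluded factors are constants: $\I e=\chi$ and
$\I1=\I x=\I ex=0$.

\begin{proposition}\label{prop.basis}
In the odd case, if $2g\ge3d+n$, the admissible monomials of degree $d$ form a
basis of $\Hom_G(\HH^{\ot n},\A_d)$.
\end{proposition}

\begin{corollary}\label{cor.mult}
Let $m_{d,\lambda}$ be the multiplicity of $\la\lambda\ra$ in $\A_d$. In
degrees $d\le g/3$,
\[
\sum_{d,\lambda}m_{d,\lambda}\,t^ds_{\lambda'}=\Exp\bigl(\ch_t(\CV)\bigr).
\]
\end{corollary}

\begin{proof}
Only $n=|\lambda|\le3d$ can occur on either side. By complete reducibility,
restriction from $\HH^{\ot n}$ to $\HH^{[n]}$ is onto on equivariant maps to
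$\A_d$. Its kernel is spanned by the maps that factor through a pairing
$\HH^{\ot n}\to\HH^{\ot(n-2)}$, hence by the admissible monomials with a factor
$\kappa_{0,\{s,s'\}}=\la x_s,x_{s'}\ra$. The other admissible monomials thus
give a basis of $\Hom_G(\HH^{[n]},\A_d)$, which $\Sym_n$ permutes.

These monomials are the unordered products of factors $\kappa_{k,S}$ with
$2k-2+|S|>0$ and $(k,|S|)\ne(1,1)$. Each factor is symmetric in its arguments,
so the factors have total characteristic $\ch_t(\CV)$, and their products have
characteristic $\Exp(\ch_t(\CV))$. By (W2), the characteristic of
$\Hom_G(\HH^{[n]},\A_d)$ is also
$\sum_{|\lambda|=n}m_{d,\lambda}s_{\lambda'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.A}]
Apply $\tomega\exp(-\DD')$ to Corollary \ref{cor.mult}. Since $m_{d,\lambda}=0$
unless $|\lambda|$ and $d$ have the same parity, \eqref{eq.lit} gives the
formula for $\A$.

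By Lemma \ref{lem.A1}, $\cch_t(\A^1)=(1-tp_1+t^2)\cch_t(\A)$. Let
$\partial=\partial/\partial p_1$. As $[\DD',p_1]=\partial$, we have
$p_1\exp(-\DD')=\exp(-\DD')(p_1+\partial)$. Also
$\partial\Exp(f)=(\partial f)\Exp(f)$. Therefore
\[
\cch_t(\A^1)=\tomega\exp(-\DD')\Bigl[\bigl(1+tp_1+t^2+t\,\partial\ch_t(\CV)\bigr)
\Exp\bigl(\ch_t(\CV)\bigr)\Bigr].
\]
Since $\partial h_n=h_{n-1}$, the first factor in the bracket is
$\Exp(th_1)/(1-t^2)=\Exp(t^2+th_1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.basis}]
Fix $d$ and $n$, and let $m$ be the number of admissible monomials of degree
$d$.

\smallskip
\emph{Step 1: the admissible monomials span, in both cases.}
By (W1), every equivariant map $\HH^{\ot n}\to\A_d$ is a linear combination of
iterated contractions of products of the forms $\I xyz$ and $\I xy$. Such
products are monomials. By \eqref{eq.contract} and \eqref{eq.v}, contracting two
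arguments of a monomial gives a linear combination of monomials. Finally, the
inadmissible factors are constants.

\smallskip
\emph{Step 2: they are independent in the even case, for large $\delta$.}
Consider the functions $\theta^{1-k}\prod_{s\in S}z_s$ on
$Z=\C^\times\times\C^n$, for $0\le k\le d+1$ and $(k,S)\ne(1,\emptyset)$. Say
there are $q$ of them. We claim that for $N\ge2q$ the power sums
\[
y_{k,S}=\sum_{j=1}^N\theta_j^{1-k}\prod_{s\in S}z_{s,j}
\]
define a surjection $Z^N\to\C^q$. No nontrivial linear combination of the $q$
functions is constant, so the images of the differential of $Z\to\C^q$ at $q$
suitable points span $\C^q$. A sum of at least $q$ terms is therefore a
dominant map, and its image contains a dense Zariski open set. The sum of two
such sets is $\C^q$, which proves the claim.

Let $N=\chi\ge2q$. Choose a point of $Z^N$ at which
$y_{0,\emptyset}=y_{0,\{s\}}=y_{1,\{s\}}=0$ for all $s$, and the other $y_{k,S}$
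have arbitrary prescribed values. Give the product algebra $E=\C^N$ the linear
form $\I f=\sum\theta_jf_j$. Its Euler element is $e=(\theta_j^{-1})_j$. Hence
$\I1=0$ and $\I e=\chi$, and the vectors $x_s=(z_{s,j})_j$ lie in
$\{1,e\}^\perp$, a nondegenerate subspace of dimension $\delta$. Remark
\ref{rem.recognize} gives a homomorphism $\A\to\C$ that sends $\kappa_{k,S}$,
evaluated on these vectors, to $y_{k,S}$. Distinct admissible monomials become
distinct monomials in the arbitrary numbers $y_{k,S}$, so they are independent.

\smallskip
\emph{Step 3: passage to the odd case.}
Suppose that $\dim\HH\ge3d+n$, in either case. The space $P_d$ is the space of
coinvariants of $\HH^{\ot3d}$ under $\Sym_3\wr\Sym_d$. By (W1),
$\Hom_G(\HH^{\ot n},P_d)$ has a basis indexed by the orbits of this group on
the matchings of $3d+n$ points. The kernel of $P_d\to\A_d$ is the image of
\[
(\HH\ot P_{d-1})\oplus(\HH^{\ot4}\ot P_{d-2}),
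\]
under multiplication by the trace of $c$ and by
$(Q+\hat b)(x,y,z,w)-(Q+\hat b)(z,y,x,w)$. The equivariant maps from
$\HH^{\ot n}$ to each summand are again spanned by matchings. Their images are
computed by composing matchings, with a factor $\delta$ for each closed circle
and the coefficients in \eqref{eq.b}. Consequently
\[
\Hom_G(\HH^{\ot n},\A_d)\cong\operatorname{coker}M(\delta),
\]
where $M$ is one finite matrix over
$\Q[\delta,(\delta-1)^{-1},(\delta-2)^{-1}]$, the same for all $\HH$ of either
kind.

By Steps 1 and 2, the cokernel has dimension $m$ for all large positive
integers $\delta$, and hence for generic $\delta$. The rank of a matrix cannot
increase under specialization, so at $\delta=-2g$ the dimension is at least
$m$. The $m$ spanning elements of Step 1 are therefore a basis.
\end{proof}

\section{Proof of Theorem \ref{thm.mu}}
\label{sec.mu}

We return to the odd case. Let $\CC^n$ be the $n$th fibre power of the
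universal surface bundle over $B\Gamma_g$, so that $\CC^1\simeq B\Gamma_g^1$.
Let $e\in H^2(\CC^1)$ be the vertical Euler class, and let $\I$ be integration
along the fibre.

We use the following consequence of \cite[Theorem 2.3]{Loo} and \cite{MW}. In a
fixed degree and for large $g$, the space $H^\bullet(\CC^n,\C)$ has a basis
consisting of the products
\begin{equation}\label{eq.loo}
\prod_j\I e^{k_j}\cdot\prod_S\Delta_S\,e_S^{k_S},\qquad k_j\ge2,\quad k_S\ge0 .
\end{equation}
Here $S$ runs over the blocks of a partition of $\{1,\dots,n\}$, the class
$\Delta_S$ is dual to the locus where the points of $S$ coincide, and $e_S$ is
the Euler class at any point of $S$.

Let $\CO$ be the coordinate ring of $G$, on which $\Gamma_g$ acts by left
translation and $G$ by right translation. Put
\[
R=H^\bullet(\Gamma_g,\CO),\qquad E=H^\bullet(\CC^1,\CO).
\]
These are commutative graded algebras with $G$-action. For a representation $T$
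we have $(R\ot T)^G=H^\bullet(\Gamma_g,T)$ and
$(E\ot T)^G=H^\bullet(\Gamma^1_g,T)$.

Tensoring with $\CO$ untwists the local system $\HH$, so the Serre spectral
sequence for $E$ starts from $R\ot H^\bullet(\Sigma_g)$. It degenerates: $e$
accounts for the top row, and $f\mapsto\chi^{-1}\I ef$ splits the bottom row.
So $E$ is free over $R$ on $1$, $e$ and the unique lift of $\HH$ orthogonal to
$e$. The pairing $\I fh$ on this lift is the intersection form. By the
Leray--Hirsch theorem, $H^\bullet(\CC^n,\CO)=E^{\ot_Rn}$. The inverse of the
pairing on $E$ is the class of the diagonal of $\CC^2$, which restricts to $e$
on the diagonal. Thus $e$ is the Euler element of $E$, and Remark
\ref{rem.recognize} gives a graded equivariant homomorphism $\A\to R$ with
$E=R\ot_\A\F$.

Consider the induced algebra map
\[
\phi:(\F^{\ot_\A n})^G=(\A\ot V^{\ot n})^G\longrightarrow
(R\ot V^{\ot n})^G=H^\bullet(\CC^n,\C).
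\]
Its image contains the classes $\I e^k$, the Euler classes and the pairwise
diagonals. These generate the classes \eqref{eq.loo}, so $\phi$ is stably onto.

To count the source, choose one of $1,\HH,v$ in each factor of $V^{\ot n}$ and
apply Proposition \ref{prop.basis}. The resulting basis is indexed like
\eqref{eq.loo}. A factor $\kappa_{k,S}$ corresponds to $\Delta_Se_S^k$, or to
$\I e^k$ if $S$ is empty. The choices $1$ and $v$ supply the singletons with
$k=0$ and $k=1$. A block has total degree $2k-2+2|S|$ on both sides. Hence
$\phi$ is stably bijective.

Since $\HH^{\ot n}$ is a summand of $V^{\ot n}$, and $V\ot\HH^{\ot n}$ is a
summand of $V^{\ot(n+1)}$, the algebra maps $\A\to R$ and $\A^1=\F\to E$ induce
isomorphisms as in Theorem \ref{thm.mu}. In particular $H^1(\Gamma_g,U)$,
$H^1(\Gamma_g^1,U)$ and $H^1(\Gamma_g^1,\HH)$ are one-dimensional for large
$g$. On generators our maps therefore agree with Morita's classes up to nonzero
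scalars, so they are induced by $\mu$ and $\mu^1$. \qed

\smallskip
It follows that the relations of $\A^1$ in Section \ref{sub.rel} are all the
quadratic relations among Morita's classes on $\Gamma_g^1$. They thus coincide
with the relations $\la2^2\ra+\la1^2\ra$ that \cite{GG} takes from Morita's
nilpotent quotient.

\section{The character of the Torelli Lie algebra}

\begin{proof}[Proof of Theorem \ref{thm.t}]
In the Koszul range, exactness of the Koszul complex \cite[Chapter 2]{PP} gives
$\cch_t(\A)\cdot\sum_dt^d[\mathsf U(\fu)_d]=1$. By the
Poincar\'e--Birkhoff--Witt theorem, the second factor is
$\Exp\bigl(\sum_dt^d[\fu_d]\bigr)$. So $\sum_dt^d[\fu_d]=-\Log\cch_t(\A)$, and
Hain's central extension from Section \ref{sub.hain} adds the term $t^2$.
\end{proof}

\section{Computations}
\label{sec.compute}

By Corollary \ref{cor.mult}, one decomposes $\A$ by expanding
$\Exp(\ch_t(\CV))$ in Schur functions and transposing the partitions. From
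$\ch_t(\CV)=th_3+t^2(h_4+h_2+1)+\cdots$ and $h_2\circ h_3=s_6+s_{(4,2)}$, and
the second formula of Theorem \ref{thm.A}, we get the following table.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|}
\hline
$\A_1$ & $\la1^3\ra$\\
$\A_2$ & $\la1^6\ra+\la2^2,1^2\ra+\la1^4\ra+\la1^2\ra+\la0\ra$\\
\hline
$\A^1_1$ & $\la1^3\ra+\la1\ra$\\
$\A^1_2$ & $\la1^6\ra+\la2^2,1^2\ra+2\la1^4\ra+\la2,1^2\ra+2\la1^2\ra+2\la0\ra$\\
\hline
\end{tabular}
\end{center}
The last row shows that the correction in Remark \ref{rem.diff} is needed. The
space $\Wedge^2(U\oplus\HH)$ contains two trivial summands, and the relations
$\la2^2\ra+\la1^2\ra$ remove neither, whichever copy of $\la1^2\ra$ is chosen.
Without the term $t^2$, the formula would give only one.

\end{document}
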